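# The kernel of the refined Bloch–Wigner map, and a question of Suslin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirzaii and Torres Pérez proved a refined Bloch–Wigner exact sequence for $\mathrm{PSL}_2(A)$ when $-1$ is a square or $A$ has at most four square classes. We remove this hypothesis. The general sequence contains an explicit correction term, which vanishes for all local fields but not for $\mathbb Q(t)$ or $\mathbb F_3(t)$. The same homology classes give negative answers to a question of Coronado and Hutchinson and to Suslin's question on $H_3(\mathrm{SL}_2(F))_{F^\times}\to K_3^{\rm ind}(F)$, already for $F=\mathbb Q$.

## 1. Introduction

Homology has integer coefficients unless stated otherwise. For a domain $A$, let $\mu(A)$ be its group of roots of unity and $\tilde\mu(A)=\mu(A)/\{\pm1\}$. The group ring $\mathbb Z[A^\times/A^{\times2}]$ acts on the homology of $\mathrm{SL}_2(A)$ and $\mathrm{PSL}_2(A)$: the class $\langle a\rangle$ acts by conjugation by any matrix of determinant $a$. Let $I=I_A$ be the augmentation ideal and $\langle\!\langle a\rangle\!\rangle=\langle a\rangle-1$. We write $\mathcal{RB}(A)$ for Hutchinson's refined Bloch group.

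### Known results

Let $A$ be a local domain whose residue field is infinite or has $p^d$ elements with $(p-1)d>6$. Mirzaii and Torres Pérez [MT, Theorem A] proved that

$$0\to \mathrm{Tor}(\tilde\mu(A),\tilde\mu(A))\to H_3(\mathrm{PSL}_2(A))\to\mathcal{RB}(A)\to0\tag{P}$$

is exact if $-1\in A^{\times2}$ or $|A^\times/A^{\times 2}|\le4$.

For $\mathrm{SL}_2$ of an infinite field, Hutchinson [H] constructed a similar complex whose homology is killed by $4$. Coronado and Hutchinson [CH] asked whether every local domain has an exact sequence

$$0\to \mathrm{Tor}(\mu(A),\mu(A))^\sim\to H_3(\mathrm{SL}_2(A))\to\mathcal{RB}(A)\to0.\tag{S}$$

Here $\sim$ denotes the nontrivial extension by $\mu_2(A)$. The left term is finite cyclic when $\mu(A)$ is finite. Positive results in characteristic $2$ are in [MT2]. The recent preprint [TP, Theorem 8.7] asserts (S) for non-dyadic local fields in which $-1$ is not a square. Theorem 3 below contradicts that assertion; Remark 5.2 gives a direct check.

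Suslin asked whether

$$\alpha_F:H_3(\mathrm{SL}_2(F))_{F^\times}\to K_3^{\rm ind}(F)$$

is bijective for every infinite field $F$ [Sa, Question 4.4]. It is surjective [HT, Lemma 5.1], and it is bijective after inverting $2$ [M, Proposition 6.4].

### New results

Put $D(a)=\mathrm{diag}(a,a^{-1})$ and $w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. In $\mathrm{PSL}_2(A)$ the element $w$ has order $2$. Let

$$\omega\in H_3(\mathrm{PSL}_2(A))$$

be the image of the generator of $H_3(\{1,w\})=\mathbb Z/2$. Let $N_A\subset A^\times$ be generated by $-1$ and the units of the form $x^2+y^2$. Put $\nu(A)=\dim_{\mathbb F_2}A^\times/N_A$.

**Theorem 1.** *Let $A$ be a local domain whose residue field is infinite or has $p^d$ elements with $(p-1)d>6$.*

*(a) There is an exact sequence of $\mathbb Z[A^\times/A^{\times2}]$-modules*

$$0\to \mathrm{Tor}(\tilde\mu(A),\tilde\mu(A))\oplus I^2\omega\to H_3(\mathrm{PSL}_2(A))\to\mathcal{RB}(A)\to0 .$$

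*In particular, (P) is exact if and only if $I^2\omega=0$.*

*(b) We have $2\omega=0$ and $I^4\omega=0$, and $N_A$ fixes $\omega$. If $\nu(A)$ is finite, then $\dim_{\mathbb F_2}I^2\omega\le\binom{\nu(A)+1}{3}$.*

*(c) The sequence (P) is exact if $-1$ is a square or $\nu(A)\le1$. In particular it is exact for every local field, including all finite extensions of $\mathbb Q_2$.*

If $-1$ is not a square and there are at most four square classes, then $\nu(A)\le 1$. So (c) contains [MT, Theorem A]. The next theorem shows that the correction term is necessary.

**Theorem 2.** *(a) Let $k_0$ be $\mathbb R$ or $\mathbb F_q$ with $q\equiv3\pmod 4$, and let $F=k_0((t_1))\cdots((t_n))$. Then $\nu(F)=n$ and $\dim I^2\omega=\binom{n+1}3$. Thus the bound in Theorem 1(b) is sharp for every $n$, and (P) can fail with eight square classes.*

*(b) Let $F$ be an infinite finitely generated field that is not a number field. Then (P) is exact if and only if $-1$ is a square in $F$.*

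**Theorem 3.** *The kernel of $H_3(\mathrm{SL}_2(F))\to\mathcal{RB}(F)$ is*

*(a) not cyclic, if $F$ is a non-archimedean local field of odd residue characteristic;*

*(b) infinite, if $F$ is an infinite finitely generated field of characteristic $\ne2$.*

*So no exact sequence (S) exists for these fields.*

**Theorem 4.** *For every infinite finitely generated field $F$ of characteristic $\neq 2$, the kernel of $\alpha_F$ is infinite.*

We do not decide whether $I^2\omega$ vanishes for number fields not containing $\sqrt{-1}$. Theorems 1(a), 3 and 4 do apply to those fields.

The proof of Theorem 1 uses the complex of [MT] and a fixed-point cobordism in the style of Conner and Floyd. Invariance under sums of two squares was observed for a related class in [TP]. For nonvanishing we use the tree of a discrete valuation, which was applied to $H_3(\mathrm{SL}_2)$ in [HMM].

## 2. Proof of Theorem 1

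Let $G=\mathrm{PSL}_2(A)$, with diagonal subgroup $T$ and upper triangular subgroup $B$. Let $X_n$ be the free abelian group on $(n+1)$-tuples of lines in $A^2$ spanned by unimodular vectors, any two of which form a basis. Let $Z_n\subset X_n$ be the cycles of the augmented complex $X_\bullet\to\mathbb Z$. We use the following facts from [MT, §1, Lemmas 2.2 and 2.3, Theorem 3.1, and the proof of Corollary 3.3].

* **(F1)** We have $X_0=\mathbb Z[G/B]$ and $X_1=\mathbb Z[G/T]$, generated by $(\infty)$ and $(\infty,0)$. The sequences $0\to Z_0\to X_0\to\mathbb Z\to0$ and $0\to Z_1\to X_1\to Z_0\to0$ are exact.
* **(F2)** The composite of connecting maps
$$H_3(G)\xrightarrow{\delta_1}H_2(G,Z_0)\xrightarrow{\delta_2}H_1(G,Z_1)=\mathcal{RP}_1(A)$$
has image $\mathcal{RB}(A)$. It is the right-hand map of (P).
* **(F3)** The map $H_3(T)\to H_3(B)$ is an isomorphism.
* **(F4)** (Classical Bloch–Wigner.) If $K$ is an algebraically closed field, then $H_3(\tilde\mu(K))\to H_3(\mathrm{PSL}_2(K))$ is injective.

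The right-hand map of (S) is likewise an iterated connecting map for $X_\bullet$. It is the composite of $H_3(\mathrm{SL}_2(A))\to H_3(G)$ with the right-hand map of (P).

For a locally cyclic torsion group $C$ we have $H_3(C)=\mathrm{Tor}(C,C)$, and inclusions of such groups induce injections on $H_3$. Over an algebraically closed field of characteristic $\neq2$, the element $w$ is conjugate to $D(\sqrt{-1})$. So (F4) gives

$$\omega\ne0\ \text{ over every field of characteristic}\ne2.\tag{2.1}$$

Consider the group

$$\Pi=\langle x,y,\tau\mid xy=yx,\ \tau x\tau^{-1}=x^{-1},\ \tau y\tau^{-1}=y^{-1}\rangle .$$

It is the fundamental group of the mapping torus of $-1$ on the $2$-torus. This is a closed aspherical orientable $3$-manifold, and we fix an orientation. For $a,b\in A^\times$, let

$$M(a,b)\in H_3(\mathrm{SL}_2(A))$$

be the image of its fundamental class under $x\mapsto D(a)$, $y\mapsto D(b)$, $\tau\mapsto w$. Write $\overline M(a,b)$ for the image of $M(a,b)$ in $H_3(G)$. The symbol $\wedge$ denotes the Pontryagin product in an abelian group.

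**Lemma 2.1.** *For all units $a,b,c,d$, the following hold in $H_3(G)$:*

$$\langle\!\langle a\rangle\!\rangle\langle\!\langle b\rangle\!\rangle\omega=\overline M(a,b),\qquad \langle\!\langle a\rangle\!\rangle\langle\!\langle b\rangle\!\rangle\langle\!\langle c\rangle\!\rangle\omega=D(a)\wedge D(b)\wedge D(c),$$

$$\langle\!\langle a\rangle\!\rangle\langle\!\langle b\rangle\!\rangle\langle\!\langle c\rangle\!\rangle\langle\!\langle d\rangle\!\rangle\omega=0.$$

*Proof.* Let $n\in\{2,3,4\}$, and let $\mathbb D^{4-n}$ be the closed unit ball. The group $\Delta=\mathbb Z^n\rtimes\{\pm1\}$ acts on $\mathbb R^n\times \mathbb D^{4-n}$ by

$$(m,\epsilon)(\xi,\eta)=(\epsilon \xi+m,\epsilon \eta).$$

This action is proper, cocompact and orientation preserving. It is free outside the $2^n$ orbits of the interior points $(m/2,0)$, $m\in\{0,1\}^n$. The stabilizer of $(m/2,0)$ is generated by the involution $(m,-1)$.

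Remove small open balls around these orbits and divide by $\Delta$. The result is a compact oriented $4$-manifold with a map to the classifying space of $\Delta$. Its boundary consists of:

* $2^n$ copies of $\mathbb{RP}^3$, each representing the generator of $H_3$ of the corresponding stabilizer;
* the manifold $(\mathbb R^n\times S^{3-n})/\Delta$. For $n=2$ this is the mapping torus above, with $\tau\mapsto(0,-1)$. For $n=3$ it is $\mathbb R^3/\mathbb Z^3$. For $n=4$ it is empty.

Given units $a_1,\dots,a_n$, map $\Delta$ to $G$ by $e_i\mapsto D(a_i)$ and $(0,-1)\mapsto w$. Then $(m,-1)\mapsto D(u_m)w$, where $u_m=\prod a_i^{m_i}$. Since

$$D(u)w=\mathrm{diag}(u,1)\,w\,\mathrm{diag}(u,1)^{-1},$$

the corresponding $\mathbb{RP}^3$ represents $\langle u_m\rangle\omega$. As $2\omega=0$, these classes sum to $\prod_i\langle\!\langle a_i\rangle\!\rangle\,\omega$, whatever the orientations. The whole boundary is null-homologous, which proves all three formulas. ∎

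**Lemma 2.2.** *The kernel of $\delta_2\delta_1$ is generated by the image of $H_3(B)$ and the classes $\overline M(a,b)$.*

*Proof.* By (F1) and Shapiro's lemma, $\ker\delta_1$ is the image of $H_3(B)$, and $\ker\delta_2$ is the image of $H_2(G,X_1)=\Lambda^2T$. It therefore suffices to show that $\delta_1\overline M(a,b)$ is, up to sign, the image of $D(a)\wedge D(b)$.

Let $\Pi$ act on $\mathbb R$, with $x,y$ acting trivially and $\tau$ translating by $1$. Cellular chains give an exact sequence $0\to C_1\to C_0\to\mathbb Z\to0$ with $C_0\cong C_1\cong\mathbb Z[\Pi/\langle x,y\rangle]$. Its long exact homology sequence is the Wang sequence. Hence the connecting map

$$H_3(\Pi)\to H_2(\Pi,C_1)=H_2(\langle x,y\rangle)$$

sends the fundamental class to $\pm x\wedge y$.

Send the vertex $n$ to $(w^n\infty)$ and the edge $[n,n+1]$ to $(w^n\infty,w^{n+1}\infty)$. This defines an equivariant map of augmented complexes $C_\bullet\to X_\bullet$. Naturality of connecting maps proves the claim. ∎

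*Proof of Theorem 1.* (a) Every finitely generated subgroup of $T$ has the form $C\times\mathbb Z^r$ with $C$ finite cyclic. By the Künneth formula, $H_3(T)$ is generated by $H_3(\tilde\mu(A))$ and triple Pontryagin products. The ideal $I^j$ is additively generated by the products of $j$ elements $\langle\!\langle a\rangle\!\rangle$. So Lemma 2.1 gives

$$\operatorname{im}H_3(T)=\operatorname{im}H_3(\tilde\mu(A))+I^3\omega .\tag{2.2}$$

Lemma 2.1 and (2.2) hold for every domain. By Lemma 2.2 and (F3),

$$\ker(\delta_2\delta_1)=\operatorname{im}H_3(\tilde\mu(A))+I^2\omega .$$

Let $K$ be an algebraic closure of the fraction field of $A$. The group $H_3(\tilde\mu(A))$ injects into $H_3(\mathrm{PSL}_2(K))$ by (F4), whereas $I^2\omega$ maps to zero because $I_K=0$. Hence the sum is direct and its first summand is $\mathrm{Tor}(\tilde\mu(A),\tilde\mu(A))$. Now apply (F2).

(b) Clearly $2\omega=0$, and $I^4\omega=0$ by Lemma 2.1. The matrix $\begin{pmatrix}x&y\\-y&x\end{pmatrix}$ has determinant $x^2+y^2$ and commutes with $w$. The matrix $\mathrm{diag}(-1,1)$ conjugates $w$ to $-w$. So $N_A$ fixes $\omega$.

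Thus $I^2\omega$ is a quotient of $J^2/J^4$, where $J$ is the augmentation ideal of

$$\mathbb F_2[A^\times/N_A]\cong\mathbb F_2[e_1,\dots,e_\nu]/(e_1^2,\dots,e_\nu^2).$$

The dimension of $J^2/J^4$ is $\binom\nu2+\binom\nu3=\binom{\nu+1}3$.

(c) If $\nu\le1$, use (b). If $i^2=-1$ in $A$, then $w$ fixes the line spanned by $(1,i)$, so it is conjugate into $B$. By (F3), $\omega$ then comes from $H_3(T)$. Diagonal matrices centralize $T$, so $I\omega=0$.

For a local field $F$ without $\sqrt{-1}$, the norms from $F(\sqrt{-1})$ have index $2$ in $F^\times$ by local class field theory. Hence $\nu(F)\le1$. ∎

The proof uses only (F1)–(F4). It therefore applies to every $\mathrm{GE}_2$-domain satisfying (F3), with the group $\mathcal{RB}'(A)$ of [MT] in place of $\mathcal{RB}(A)$. So it also extends [MT, Theorems 3.1 and 3.2].

## 3. Discrete valuations

Write $h_n(-)=H_n(-;\mathbb Z_{(2)})$. Let $F$ be a field with a discrete valuation $v$, valuation ring $O$, uniformizer $t$, and residue field $k$ of characteristic $\ne2$. A bar denotes reduction to $k$. Let $\mathbf G$ be $\mathrm{SL}_2$ or $\mathrm{PSL}_2$, with diagonal subgroup $T$ and upper and lower triangular subgroups $B^+$ and $B^-$.

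The inclusions $T(k)\subset B^\pm(k)$ induce isomorphisms on $h_*$. In odd characteristic this holds because the additive group $k$ is $h_*$-acyclic. In characteristic $0$, the element $D(2)$ acts on $h_j(k)=\Lambda^j_{\mathbb Q}k$, $j>0$, by the scalar $4^{\pm j}$. Since $T(k)$ is abelian, this forces $H_*(T(k),h_j(k))=0$.

Put

$$g=\mathrm{diag}(1,t),\qquad K_0=\mathbf G(O),\qquad K_1=gK_0g^{-1},\qquad\Gamma=K_0\cap K_1.$$

Then $\mathbf G(F)=K_0*_\Gamma K_1$ [Se1, II.1.4]; completeness is not required. Define $r_i:K_i\to\mathbf G(k)$ by $r_0(\gamma)=\bar\gamma$ and $r_1(\gamma)=\overline{g^{-1}\gamma g}$. For $\gamma\in\Gamma$, the matrices $r_0(\gamma)\in B^+(k)$ and $r_1(\gamma)\in B^-(k)$ have the same diagonal. We obtain a commutative diagram

$$\begin{array}{ccccccccc}
K_0&\leftarrow&\Gamma&=&\Gamma&=&\Gamma&\to&K_1\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\mathbf G(k)&\leftarrow&B^+(k)&\to&T(k)&\leftarrow&B^-(k)&\to&\mathbf G(k)\\
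\uparrow&&\uparrow&&\uparrow&&\uparrow&&\uparrow\\
\mathbf G(k)&\leftarrow&T(k)&=&T(k)&=&T(k)&\to&\mathbf G(k).
\end{array}$$

Take the homotopy colimit of the classifying spaces in each row. The top row gives a classifying space for $\mathbf G(F)$. The bottom row gives a double mapping cylinder $Y$, with end inclusions $\iota_0,\iota_1$. The map from the bottom row to the middle row is an $h_*$-isomorphism. We therefore get maps

$$\rho:h_n(\mathbf G(F))\to h_n(Y).$$

Likewise, cohomology classes of $Y$ with coefficients in $\mathbb Z/2$ or $\mathbb Z/4$ pull back to $\mathbf G(F)$, compatibly with cohomology operations.

With $j$ induced by inclusion, the Mayer–Vietoris sequence of $Y$ is

$$h_n(T(k))\xrightarrow{(j,-j)}h_n(\mathbf G(k))^{\oplus2}\xrightarrow{\iota_0+\iota_1}h_n(Y)\xrightarrow{\partial}h_{n-1}(T(k))\to\cdots\tag{3.1}$$

For $z\in h_n(\mathbf G(O))$ we have $\rho(z)=\iota_0\bar z$ and $\rho(\langle t\rangle z)=\iota_1\bar z$.

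The map $\rho$ is equivariant for the following actions on $Y$.

* A class $\langle u\rangle$ with $u\in O^\times$ acts by conjugating every group by $\mathrm{diag}(\bar u,1)$.
* The class $\langle t\rangle$ acts by reversing the cylinder and conjugating every group by $w$.

The first is clear. For the second, conjugate by $\pi=gw$, which has determinant $t$ and scalar square. It interchanges $K_0$ and $K_1$, and $r_{1-i}(\pi\gamma\pi^{-1})=w\,r_i(\gamma)w^{-1}$ for $\gamma\in K_i$.

Collapsing the cylinder gives a map from $Y$ to the classifying space of $\mathbf G(k)$ which is the identity on both ends. Composing with $\rho$ defines

$$\mathrm{sp}:h_3(\mathbf G(F))\to h_3(\mathbf G(k)).$$

**Lemma 3.1.** *(a) Let $z_0,z_1\in h_3(\mathbf G(O))$ satisfy $z_0+\langle t\rangle z_1=0$ in $h_3(\mathbf G(F))$. Then $\bar z_0+\bar z_1=0$, and $\bar z_1$ comes from $h_3(T(k))$.*

*(b) We have $\mathrm{sp}(z)=\bar z$ for $z\in h_3(\mathbf G(O))$. For all $z\in h_3(\mathbf G(F))$ we have $\mathrm{sp}(\langle ut^m\rangle z)=\langle\bar u\rangle\,\mathrm{sp}(z)$.*

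*(c) For $n=2,3$, the map $\partial\rho:h_n(\mathbf G(F))\to h_{n-1}(T(k))/2$ is $F^\times$-invariant.*

*Proof.* Part (a) is exactness of (3.1). Part (b) follows from equivariance, since conjugation by $w$ is inner in $\mathbf G(k)$. For (c), diagonal conjugation is trivial on $T(k)$, reversing the cylinder changes the sign of $\partial$, and $w$ acts by a sign on $h_1(T(k))$ and on $h_2(T(k))$. ∎

We also use Chebotarev's theorem for schemes [Se2], in this form. Let $R$ be a finitely generated normal domain with infinite fraction field $F$, and let $L/F$ be finite Galois. Then every element of $\mathrm{Gal}(L/F)$ is a Frobenius element over some maximal ideal of $R$ that is unramified in $L$.

## 4. Proof of Theorem 2

In this section $\mathbf G=\mathrm{PSL}_2$. The module generated by $\omega$ is killed by $2$, so it embeds in $h_3$. If $-1$ is not a square in a field $k$, then $\tilde\mu(k)$ has no $2$-torsion, and (2.2) becomes

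$$\operatorname{im}\big(h_3(T(k))\to h_3(\mathrm{PSL}_2(k))\big)=I_k^3\,\omega.\tag{4.1}$$

### 4.1. Iterated Laurent series

Let $F_n=k_0((t_1))\cdots((t_n))$. The group $V_n=F_n^\times/\pm F_n^{\times2}$ has basis $t_1,\dots,t_n$. Let $J_n$ be the augmentation ideal of $\mathbb F_2[V_n]$. We claim that the annihilator of $\omega$ in $\mathbb F_2[V_n]$ is exactly $J_n^4$.

The annihilator contains $J_n^4$ by Lemma 2.1. For $n=0$ the claim is (2.1). Let $n>0$ and suppose $r\omega=0$. Write

$$r=\beta_0+\langle\!\langle t_n\rangle\!\rangle\beta_1=(\beta_0+\beta_1)+\langle t_n\rangle\beta_1,\qquad\beta_0,\beta_1\in\mathbb F_2[V_{n-1}].$$

By Lemma 3.1(a) and (4.1), over $F_{n-1}$ we have $\beta_0\omega=0$ and $\beta_1\omega\in J_{n-1}^3\omega$. By induction, $\beta_0\in J_{n-1}^4$ and $\beta_1\in J_{n-1}^3$. So $r\in J_n^4$, which proves the claim.

Therefore $I^2\omega\cong J_n^2/J_n^4$ has dimension $\binom{n+1}3$. No nontrivial element of $V_n$ fixes $\omega$, so $N_{F_n}=\pm F_n^{\times2}$ and $\nu(F_n)=n$. This proves Theorem 2(a). ∎

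For Theorem 2(b), by Theorem 1 it remains to show that $I^2\omega\ne0$ when $-1\notin F^{\times2}$. Choose a regular finitely generated domain $R$ containing $1/2$, with fraction field $F$. Either $\dim R\ge2$, or $F$ is a global function field.

### 4.2. The case $\dim R\ge 2$

By Chebotarev's theorem there is a maximal ideal $\mathfrak m$ such that $-1$ is not a square in $R/\mathfrak m$. Let $t,s$ be the first two members of a regular system of parameters of $R_{\mathfrak m}$.

The element $t$ defines a discrete valuation of $F$ with residue field $k_1=\mathrm{Frac}(R_{\mathfrak m}/t)$. The element $\bar s$ defines one of $k_1$ with residue field $k_2=\mathrm{Frac}(R_{\mathfrak m}/(t,s))$. Both quotient rings are normal and map onto $R/\mathfrak m$. So $-1$ is a square in neither $k_1$ nor $k_2$.

Suppose $\langle\!\langle t\rangle\!\rangle\langle\!\langle s\rangle\!\rangle\omega=0$. By Lemma 3.1(a) and (4.1), there is $r\in I_{k_1}^3$ with $(\langle\!\langle\bar s\rangle\!\rangle-r)\omega=0$ over $k_1$. Write

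$$\langle\!\langle\bar s\rangle\!\rangle-r=\beta_0+\langle\bar s\rangle\beta_1,$$

where $\beta_0,\beta_1$ are combinations of classes of $\bar s$-adic units. The additive map $\langle a\rangle\mapsto v_{\bar s}(a)\bmod2$ kills $I_{k_1}^2$. Hence $\beta_1$ has odd augmentation.

A second application of Lemma 3.1(a) and (4.1) gives $\bar\beta_1\omega\in I_{k_2}^3\omega$. Over an algebraic closure of $k_2$ this says that $\omega=0$, contrary to (2.1).

### 4.3. Global function fields

Let $F$ be a global function field with $-1\notin F^{\times2}$, and let $G=\mathrm{PSL}_2(F)$. Here $I^2\omega$ dies in every completion by Theorem 1(c). We detect it using Hilbert reciprocity.

**Step 1: local classes.** Let $v$ be a place with residue field $k$, and let $\chi$ be the quadratic character of $k^\times$. The central double cover

$$(\mathrm{SL}_2(k)\times\{\pm1\})/\langle(-1,\chi(-1))\rangle\to\mathrm{PSL}_2(k)$$

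has the splitting $D(a)\mapsto(D(a),\chi(a))$ over $T(k)$. The cover and this splitting define a class in $H^2(\mathrm{PSL}_2(k),T(k);\mathbb F_2)$. By excision, this group is the cohomology of $Y$ relative to the end $\iota_0$. Let $d_v\in H^2(G;\mathbb F_2)$ be the pullback of this class.

The class $d_v$ vanishes on $K_0$. On $K_1$ it vanishes if $\chi(-1)=1$. If $\chi(-1)=-1$, its restriction to $K_1$ is pulled back from the cover $\mathrm{SL}_2(k)\to\mathrm{PSL}_2(k)$.

A power of $D(t)$ conjugates $D(a)w$ into $K_0$ if $v(a)$ is even, and into $K_1$ if $v(a)$ is odd. Its reduction lifts to an element of order $4$ in $\mathrm{SL}_2(k)$. In terms of the Hilbert symbol, we get

$$d_v|_{\{1,D(a)w\}}\ne0\iff \chi(-1)^{v(a)}=-1\iff(-1,a)_v=-1.\tag{4.2}$$

**Step 2: their sum is zero.** A finitely generated subgroup of $G$ lies in $K_0$ for almost all $v$. So the sums

$$d=\sum_vd_v,\qquad e=\sum_{\{v,v'\},\ v\neq v'}d_v\cup d_{v'}$$

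are finite on each mod $2$ homology class. They define elements of $H^2(G;\mathbb F_2)$ and $H^4(G;\mathbb F_2)$. We show that $d=0$.

Pulled back to $\mathrm{SL}_2(k)$, the cover in Step 1 becomes trivial, and its splitting over the diagonal becomes $\chi$. So the pullback of $d_v$ to $\mathrm{SL}_2(F)$ is the Mayer–Vietoris coboundary of $\chi\in H^1(\Gamma;\mathbb F_2)$. It evaluates on $H_2(\mathrm{SL}_2(F))$ as $\chi\partial\rho$.

This class is the restriction of the corresponding class for the completion $F_v$. That class is nonzero, because $H^1(K_i;\mathbb F_2)=0$: the group $K_i$ is generated by two copies of the $2$-divisible group $(O,+)$. It is $F_v^\times$-invariant by Lemma 3.1(c).

The group $\mathrm{SL}_2(F_v)$ is perfect. The theorems of Matsumoto and Moore [Ma, Mo] give $H_2(\mathrm{SL}_2(F_v))_{F_v^\times}=K_2(F_v)$, and show that the Hilbert symbol identifies $K_2(F_v)/2$ with $\mathbb Z/2$. Hence $\chi\partial\rho$ is the Hilbert symbol at $v$.

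By Hilbert reciprocity, $d$ pulls back to zero on the perfect group $\mathrm{SL}_2(F)$. So $d$ is either zero or the class of the extension $\mathrm{SL}_2(F)\to G$. The latter is nonzero on $\{1,w\}$, while $d$ vanishes there by (4.2). Thus $d=0$.

**Step 3: $e$ vanishes on integral classes.** For odd $q$, the Poincaré series of $H^*(\mathrm{PSL}_2(\mathbb F_q);\mathbb F_2)$ is [FP, Ch. VI]

$$\frac{1+X^3}{(1-X^2)(1-X^3)}=1+X^2+2X^3+X^4+\cdots .$$

By universal coefficients, the finite groups $h_1,h_2,h_3,h_4$ of $\mathrm{PSL}_2(\mathbb F_q)$ have $0,1,1,0$ cyclic summands. Moreover $h_3(T(k))\to h_3(\mathrm{PSL}_2(k))$ is injective by (F4). So (3.1) gives $h_4(Y)=0$ at every place.

Let $\mathfrak P:H^2(-;\mathbb Z/2)\to H^4(-;\mathbb Z/4)$ be the Pontryagin square. It is natural and satisfies

$$\mathfrak P(\xi+\eta)=\mathfrak P(\xi)+\mathfrak P(\eta)+2(\xi\cup\eta),$$

where $2$ denotes the injection $\mathbb Z/2\to\mathbb Z/4$. The class $\mathfrak P(d_v)$ comes from $Y$, so it vanishes on $H_4(G;\mathbb Z)$.

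Let $z\in H_4(G;\mathbb Z)$. Computing on a finitely generated subgroup that carries $z$, we get

$$0=\mathfrak P(d)(z)=\sum_v\mathfrak P(d_v)(z)+2e(z)=2e(z)\quad\text{in }\mathbb Z/4.$$

So $e(z)=0$ in $\mathbb F_2$. By the Bockstein sequence, $e$ factors through

$$H_4(G;\mathbb F_2)/\operatorname{im}H_4(G;\mathbb Z)\ \cong\ H_3(G)[2].$$

Call the resulting homomorphism $\bar e:H_3(G)[2]\to\mathbb F_2$.

**Step 4: evaluation.** Let $S(a)=\{v:(-1,a)_v=-1\}$. The class $\langle a\rangle\omega$ is the Bockstein of the image of the generator of $H_4(\{1,D(a)w\};\mathbb F_2)$. The ring $H^*(\mathbb Z/2;\mathbb F_2)$ is polynomial, so (4.2) gives

$$\bar e(\langle a\rangle\omega)=\binom{|S(a)|}2\bmod 2 .$$

Choose three places $v_1,v_2,v_3$ that are inert in $F(\sqrt{-1})$. By the Albert–Brauer–Hasse–Noether theorem, any two of them form the ramification set of a quaternion algebra split by $F(\sqrt{-1})$. Such an algebra has the form $(-1,a)$. So there are $a,b\in F^\times$ with

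$$S(a)=\{v_1,v_2\},\qquad S(b)=\{v_1,v_3\},\qquad S(ab)=\{v_2,v_3\}.$$

Since $S(1)=\emptyset$, we find $\bar e(\langle\!\langle a\rangle\!\rangle\langle\!\langle b\rangle\!\rangle\omega)=1+1+1+0\neq0$. This completes the proof of Theorem 2. ∎

## 5. Proofs of Theorems 3 and 4

Now $\mathbf G=\mathrm{SL}_2$. By Lemma 2.2, every class $M(a,b)$ maps to zero in $\mathcal{RB}(F)$.

### 5.1. A residue map

In the setting of §3, suppose that $k$ is finite of odd order $q$. The group $\mathrm{SL}_2(k)$ has generalized quaternion Sylow $2$-subgroups, and its $2$-primary Tate cohomology has period $4$ [Sw]. Consequently, for every subgroup $H$, the group $h_3(H)$ is cyclic of order the $2$-part of $|H|$, and it injects into $h_3(\mathrm{SL}_2(k))$. Indeed, periodicity identifies this map with corestriction on $\hat H^0$, which is multiplication by the index.

Since $T(k)$ is cyclic, $h_2(T(k))=0$. Put

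$$C=h_3(\mathrm{SL}_2(k),T(k))=h_3(\mathrm{SL}_2(k))/h_3(T(k)).$$

The order of $C$ is the $2$-part of $q+1$. We write $[\,\cdot\,]$ for the class in $C$.

By (3.1), for each $z\in h_3(\mathrm{SL}_2(F))$ we can write $\rho(z)=\iota_0z_0+\iota_1z_1$. Set

$$\mathrm{res}(z)=[z_1]\in C.$$

This is the image of $\rho(z)$ in the homology of $Y$ relative to the end $\iota_0$, so it is well defined. It vanishes on classes from $\mathrm{SL}_2(O)$. Since $\mathrm{sp}(z)=z_0+z_1$, equivariance of $\rho$ gives

$$\mathrm{res}(\langle u\rangle z)=\langle\bar u\rangle\,\mathrm{res}(z),\qquad\mathrm{res}(\langle t\rangle z)=[\mathrm{sp}(z)]-\mathrm{res}(z).\tag{5.1}$$

**Lemma 5.1.** *In the setting of §3, let $a\in O^\times$. Then*

$$\mathrm{sp}\,M(a,t)=0,\qquad\partial\rho\, M(a,t)=\pm D(\bar a)\wedge D(-1).$$

*If $k$ is finite and $\bar a$ generates $k^\times$, then $\mathrm{res}\,M(a,t)\ne0$.*

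*Proof.* In $\Pi$, put $\sigma=y^{-1}\tau$, so that $\sigma^2=\tau^2$. Let

$$\Lambda=\langle x,\tau^2\rangle\cong\mathbb Z^2,\qquad\Pi_0=\langle x,\tau\rangle,\qquad\Pi_1=\langle x,\sigma\rangle .$$

The quotient $\Pi/\Lambda$ is infinite dihedral, and $\Pi=\Pi_0*_\Lambda\Pi_1$. Geometrically, the mapping torus is the union of two twisted interval bundles $W_0,W_1$ over Klein bottles, glued along a torus with fundamental group $\Lambda$.

The homomorphism defining $M(a,t)$ sends $\sigma$ to $D(t)^{-1}w=gwg^{-1}$. It therefore maps $\Pi_i$ into $K_i$, and it maps $\Lambda$ to diagonal matrices. After applying $r_0$ and $r_1$ we have

$$x\mapsto D(\bar a),\qquad\tau\mapsto w,\qquad\sigma\mapsto w.$$

These assignments define a map $W_0\cup W_1\to Y$ that represents $\rho M(a,t)$.

The Mayer–Vietoris boundary of this class is the class of the separating torus. This is $\pm D(\bar a)\wedge D(-1)$, since $w^2=D(-1)$.

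After collapsing the cylinder we obtain a homomorphism $\Pi\to\mathrm{SL}_2(k)$ that kills $y$. It factors through the Klein bottle group, whose $H_3$ is zero. So $\mathrm{sp}\,M(a,t)=0$.

Now let $\bar a$ generate $k^\times$, and put $m=(q-1)/2$. The class $\mathrm{res}\,M(a,t)$ is the image of $[W_1,\partial W_1]$ in $C$. Attach a solid torus to $W_1$ whose meridian is the primitive element $\sigma^2x^{-m}\in\Lambda$. We obtain a closed oriented $3$-manifold $P$ with

$$\pi_1P=\langle x,\sigma\mid\sigma x\sigma^{-1}=x^{-1},\ \sigma^2=x^m\rangle.$$

This group has order $4m$ and maps isomorphically onto the monomial subgroup $Q\subset\mathrm{SL}_2(k)$.

The universal cover of $P$ is a closed simply connected $3$-manifold, so $\pi_2P=0$. Hence $[P]$ maps to a generator of $H_3(Q)$. The meridian maps to $1\in T(k)$, so the map from $\partial W_1$ to the classifying space of $T(k)$ extends over the solid torus. Thus $[P]$ and $[W_1,\partial W_1]$ have the same image in $C$. This image is nonzero, because $h_3(Q)\subset h_3(\mathrm{SL}_2(k))$ has twice the order of $h_3(T(k))$. ∎

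### 5.2. Proof of Theorem 3

(a) Let $c\in H_3(\mathrm{SL}_2(F))$ be the image of the generator of $H_3(\{\pm1\})$. It dies in $H_3(\mathrm{PSL}_2(F))$, hence in $\mathcal{RB}(F)$. We have $\mathrm{sp}(c)\ne0$ and $\mathrm{res}(c)=0$.

By Lemma 5.1, the kernel also contains a class $M(a,t)$ with $\mathrm{sp}=0$ and $\mathrm{res}\ne0$. So the image of the kernel in the finite $2$-group $h_3(\mathrm{SL}_2(k))\oplus C$ is not cyclic.

(b) First let $F$ be a global field. Any given class comes from $\mathrm{SL}_2(O_v)$ for almost all $v$, so almost all of its residues vanish. By Lemma 5.1, at each non-dyadic finite place some $M(a,b)$ has nonzero residue. Hence the classes $M(a,b)$ generate an infinite subgroup of $h_3(\mathrm{SL}_2(F))$.

In general, a finite chain of discrete valuations leads from $F$, through successive residue fields, to a global field of the same characteristic. At each step $\mathrm{sp}\,M(a,b)=M(\bar a,\bar b)$ for units $a,b$. So these classes generate an infinite group over $F$ as well. ∎

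**Remark 5.2.** For $q\equiv3\pmod4$, the case of [TP, Theorem 8.7], part (a) can be checked without Lemma 5.1. The element $w$ has order $4$ in $\mathrm{SL}_2(F)$. Let $\theta$ be the image of a generator of $H_3(\langle w\rangle)=\mathbb Z/4$.

The quotient map $\mathbb Z/4\to\mathbb Z/2$ is zero on $H_3$. So $\theta$ and $\langle t\rangle\theta$ die in $H_3(\mathrm{PSL}_2(F))$, and hence in $\mathcal{RB}(F)$. But $\bar\theta$ has order $4$ and $h_3(T(k))=\mathbb Z/2$. By (3.1), the images $\iota_0\bar\theta$ and $\iota_1\bar\theta$ generate $\mathbb Z/4\oplus\mathbb Z/2$ in $h_3(Y)$.

### 5.3. Proof of Theorem 4

We use the following published results.

* **(K1)** The map $\alpha_F$ is surjective for every infinite field $F$ [HT, Lemma 5.1].
* **(K2)** For an algebraically closed field $K$, we have $H_3(\mathrm{SL}_2(K))\cong K_3^{\rm ind}(K)$ [Sa], and this group is divisible [Su].
* **(K3)** The map $K_3^{\rm ind}(F)\to K_3^{\rm ind}(\bar F)$ is injective. If $\operatorname{char}F\neq 2$ and $F_0$ is the algebraic closure of the prime field in $F$, then $K_3^{\rm ind}(F_0)/2\cong K_3^{\rm ind}(F)/2$. See [MS, §11] and [L].

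For finitely generated $F$, the field $F_0$ is finite or a number field, so $K_3(F_0)$ is finitely generated. Thus $K_3^{\rm ind}(F)/2$ is finite. Put

$$\mathcal H=H_3(\mathrm{SL}_2(F))_{F^\times}\otimes\mathbb F_2 .$$

By (K1) there is an exact sequence

$$(\ker\alpha_F)/2\to\mathcal H\to K_3^{\rm ind}(F)/2\to0.$$

It suffices to prove that $\mathcal H$ is infinite. Suppose instead that $\mathcal H$ is spanned by the images of $z_1,\dots,z_r\in H_3(\mathrm{SL}_2(F))$.

**Choice of a closed point.** Homology commutes with filtered unions. By (K2), there are finitely generated rings $R\subset R'\subset\bar F$ such that:

* $\mathrm{Frac}\,R=F$, $\ 1/2\in R$ and $\sqrt{-1}\in R'$;
* each $z_j$ comes from a class in $H_3(\mathrm{SL}_2(R))$ that becomes divisible by $2$ in $H_3(\mathrm{SL}_2(R'))$.

After inverting a nonzero element of $R$, we may assume that $R$ is regular and $R'$ is finite over $R$. By Chebotarev's theorem, choose a maximal ideal $\mathfrak m\subset R$ that splits completely in the Galois closure of the maximal separable subextension of $\mathrm{Frac}(R')/F$.

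The field $k=R/\mathfrak m$ is finite, hence perfect, so $R\to k$ extends to a homomorphism $R'\to k$. It follows that the reduction of each $z_j$ is divisible by $2$ in $H_3(\mathrm{SL}_2(k))$. It also follows that $|k|\equiv1\pmod4$. Hence $C\cong\mathbb Z/2$, and $k^\times$ acts trivially on $C$.

**Two functionals.** Let $t_1,\dots,t_d$ be a regular system of parameters of $R_{\mathfrak m}$. Since $F$ is infinite, $d\ge1$. Put $R_i=R_{\mathfrak m}/(t_1,\dots,t_i)$ and $E_i=\mathrm{Frac}\,R_i$, so that $E_0=F$ and $E_d=k$. The element $t_{i+1}$ defines a discrete valuation on $E_i$ whose valuation ring contains $R_i$ and whose residue field is $E_{i+1}$.

Let $s:h_3(\mathrm{SL}_2(F))\to h_3(\mathrm{SL}_2(E_{d-1}))$ be the composite of the first $d-1$ specializations. It is the identity if $d=1$. Using the last valuation, define

$$\varphi(z)=[\mathrm{sp}(s(z))]\in C,\qquad\psi(z)=\mathrm{res}(s(z))\in C.$$

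By Lemma 3.1(b), $\varphi$ is $F^\times$-invariant, so it factors through $\mathcal H$. Each $\varphi(z_j)$ is zero, because the reduction of $z_j$ is divisible by $2$. Hence $\varphi=0$.

For every $a\in F^\times$ there is $a'\in E_{d-1}^\times$ such that $s(\langle a\rangle z)=\langle a'\rangle s(z)$ for all $z$. Since $\varphi=0$ and $C\cong\mathbb Z/2$, the formulas (5.1) show that $\psi$ is also $F^\times$-invariant. So $\psi$ factors through $\mathcal H$.

Each $s(z_j)$ comes from $\mathrm{SL}_2(R_{d-1})$, and $R_{d-1}$ is the valuation ring of the last valuation. Thus $\psi(z_j)=0$ for all $j$, and so $\psi=0$.

Finally, let $a\in R_{\mathfrak m}^\times$ lift a generator of $k^\times$. Both $a$ and $t_d$ are units at each of the first $d-1$ steps. So $s(M(a,t_d))$ is the corresponding class over $E_{d-1}$, and Lemma 5.1 gives $\psi(M(a,t_d))\ne0$. This contradiction proves Theorem 4. ∎

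### 5.4. An explicit element of the kernel

**Proposition 5.3.** *For $F=\mathbb Q(t)$, the class $M(2,t)$ is a nonzero element of $\ker\alpha_F$.*

*Proof.* Use the $t$-adic valuation. By Lemma 3.1(c), $\partial\rho$ induces a homomorphism

$$H_3(\mathrm{SL}_2(F))_{F^\times}\to\Lambda^2_{\mathbb F_2}(\mathbb Q^\times/\mathbb Q^{\times2}).$$

By Lemma 5.1 it sends $M(2,t)$ to $\langle2\rangle\wedge\langle-1\rangle$, which is nonzero.

It remains to show that every $M(a,b)$ lies in $\ker\alpha_F$. The subgroup $\langle x,y,\tau^2\rangle\cong\mathbb Z^3$ has index $2$ in $\Pi$. So $2M(a,b)=\pm D(a)\wedge D(b)\wedge D(-1)$, and therefore $4M(a,b)=0$.

The endomorphism of $\Pi$ that fixes $x$ and $\tau$ and sends $y$ to $y^4$ has degree $4$. Hence $M(a,b^4)=4M(a,b)=0$ over any field. Every $M(a,b)$ therefore dies over $\bar F$, and (K3) gives $\alpha_F(M(a,b))=0$. ∎
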